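# Optimal coresets for Gaussian kernel density estimates in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite set in $\mathbb R^d$ has a balanced two-colouring with Gaussian kernel discrepancy $O(\sqrt d)$. Consequently every Gaussian kernel density estimate has an unweighted $\varepsilon$-coreset of size $O(\sqrt d/\varepsilon)$, whatever the bandwidth and the diameter of the data. This matches the lower bound of Phillips and Tai and answers their question. For the Laplacian, Matérn and Cauchy kernels we obtain size $O(\sqrt{d\log 2d}/\varepsilon)$.

## 1. Introduction

Turner, Liu and Rigollet [TLR] ask how small a subset of the data can be and still support density estimation. Their upper bound for equally weighted kernel estimators rests on the following deterministic problem. Let $K(x,y)=e^{-|x-y|^2/2}$; other bandwidths follow by scaling. An *$\varepsilon$-coreset* of a finite multiset $X\subset\mathbb R^d$ is a subset $Q$ with
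$$\sup_{y\in\mathbb R^d}\Big|\frac1{|X|}\sum_{x\in X}K(x,y)-\frac1{|Q|}\sum_{x\in Q}K(x,y)\Big|\le\varepsilon .$$
The best previous bounds on $|Q|$ are as follows.

| Source | Size | Restriction |
|---|---|---|
| Random sampling, see [PT] | $O(1/\varepsilon^2)$ | none |
| Phillips–Tai [PT] | $O(\sqrt{d\log(1/\varepsilon)}/\varepsilon)$ | none |
| Karnin–Liberty [KL] | $O(\sqrt d/\varepsilon)$ | domain of bounded diameter |
| Tai [T] | $2^{O(d)}/\varepsilon$ | none |
| Bozzai–Rothvoss [BR] | $O(\sqrt{d\log(R+\log(1/\varepsilon))}/\varepsilon)$ | data in a ball of radius $R$ |

Phillips and Tai proved the lower bound $\Omega(\min\{\sqrt d/\varepsilon,1/\varepsilon^2\})$ and asked whether $O(\sqrt d/\varepsilon)$ is always attainable. The question is repeated in [BR] and recorded as open in September 2026 in [C]. We answer it.

**Theorem 1.** There is an absolute constant $C$ such that every finite multiset $X\subset\mathbb R^d$ has signs $\sigma_x=\pm1$ with
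$$\Big|\sum_x\sigma_x\Big|\le1,\qquad \sup_{y\in\mathbb R^d}\Big|\sum_x\sigma_xK(x,y)\Big|\le C\sqrt d .$$

**Corollary 2.** For all $d\ge 1$ and $0<\varepsilon\le1/10$, the worst-case size of a smallest $\varepsilon$-coreset is $\Theta(\min\{\sqrt d/\varepsilon,\,1/\varepsilon^2\})$, with absolute constants.

The exponential kernel on the sphere and the Hellinger kernel on the simplex are restrictions of $K$ after a change of variables. The upper bound therefore holds for them too, which removes the bandwidth dependence in [BR].

**Theorem 3.** Let $K_\pi(x,y)=\int e^{-t|x-y|^2/2}\,\pi(dt)$ for a probability measure $\pi$ on $(0,\infty)$, and put $p_j=\pi([4^j,4^{j+1}))$. Theorem 1 holds for $K_\pi$ with the bound $C\big(\sum_{j\in\mathbb Z}\sqrt{p_j}\big)\sqrt{d\log 2d}$.

The sum is finite for the Laplacian, Matérn and Cauchy kernels. In fixed dimension this gives the optimal size $O(1/\varepsilon)$. For the Laplacian that was a second open question of [BR]; see [C, Remark 5.6]. Our proofs are existential, and we claim no efficient algorithm.

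**The idea.** Standard vector balancing behaves like a Gaussian field of variance one at each query. The kernel has range $\sqrt d$, and a ball of that radius holds about $d^{d/2}$ unit balls. So even a perfectly local union bound gives only $\sqrt{d\log d}$.

We instead colour the points in a carefully chosen order and pass most of each rounding error on to later points (§6, §7). The remaining variance comes from spectral bands of covariance operators and from a sparse random remainder. We show that it exceeds $C/h$ on only $e^{O(hd)}$ of the unit balls (§3–§5). This is exactly what a union bound at height $\sqrt d$ can afford.

**Quoted tools.** Besides Prékopa's theorem and the symmetric Lovász local lemma, we use the following. Here $g$ is a standard Gaussian vector in $\mathbb R^d$.

* *Talagrand's comparison theorem* [V, §8.6]. If $\mathbb Ee^{\langle\xi,a\rangle}\le e^{|a|^2/2}$ for all $a$, then $\mathbb E\|\xi\|\le C\,\mathbb E\|g\|$ for every seminorm.
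* *Matrix Bernstein* [V, §5.4]. If $Y_i$ are independent centred symmetric $n\times n$ matrices with $\|Y_i\|\le a$ and $\|\sum\mathbb EY_i^2\|\le a$, then $\mathbb P(\|\sum Y_i\|\ge\frac12)\le2ne^{-1/(10a)}$.
* One lemma from the proof of the Komlós conjecture by Guo, Fang and Lu [GFL], stated in §7.

## 2. Set-up

The letters $C,c$ denote absolute constants. In proving Theorem 1 we may assume that $d$ is large. A set is *$r$-separated* if its mutual distances are at least $r$; it then has at most $(1+2R/r)^d$ points in a ball of radius $R$. For operators $H_1,\dots,H_d$ we write $H_u=\sum u_jH_j$.

**Definition.** A function $\varphi:\mathbb R^d\to[0,\infty)$ is *thin* if, for every $h\ge1$ and every ball $\mathcal B$ of radius $\sqrt d$, the set $\{\varphi>C/h\}\cap\mathcal B$ can be covered by $e^{Chd}$ unit balls. Here $C$ is an absolute constant.

Since $d^d$ unit balls cover $\mathcal B$, it suffices to check $1\le h\le c_0\log d$, for any small absolute $c_0$. Thinness is preserved by sums of boundedly many functions and by averages of $d^{O(1)}$ functions. The constant function $d^{-c}$ is thin.

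Let $\delta=d^{-3/5}$ and $t=1+\delta E$, where $E$ is a standard exponential variable. We work with the auxiliary kernel
$$\tilde K(x,y)=\mathbb E\,e^{-t|x-y|^2/2}=\frac{K(x,y)}{1+\delta|x-y|^2/2}.\tag{1}$$

Let $\mathcal F$ be the real Fock space, with orthonormal basis $e_\gamma$, $\gamma\in\mathbb N^d$. Let $m$ denote the degree $|\gamma|$, also viewed as an operator. The annihilation operator $a_j$ lowers $\gamma_j$ by one and multiplies by $\sqrt{\gamma_j}$. Thus $[a_i,a_j^*]=\delta_{ij}$ and $\sum a_j^*a_j=m$. In $\mathcal H=L^2(t;\mathcal F)$ put
$$\Psi(x)=e^{-t|x|^2/2}\sum_\gamma\frac{(\sqrt t\,x)^\gamma}{\sqrt{\gamma!}}\,e_\gamma,\qquad A_j=t^{-1/2}a_j .$$
Then $\langle\Psi(x),\Psi(y)\rangle=\tilde K(x,y)$ and $A_j\Psi(x)=x_j\Psi(x)$, and $\Psi$ is $2$-Lipschitz. Translations act unitarily on $\mathcal H$, so we may move the origin freely.

Suppose $|y|=R$. The degree-$k$ part of $\Psi(y)$ has squared norm $\mathbb P(Z=k)$, where $Z$ is Poisson with random mean $tR^2$. The parts of degree at most $k$ lie in
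$$U_k(R)=\operatorname{span}\{e^{-tR^2/2}t^{|\gamma|/2}e_\gamma:|\gamma|\le k\},\qquad\dim U_k(R)=\tbinom{d+k}k .$$

**Lemma 4.**

(a) For $\log d\le\varrho\le\sqrt d$, the image under $\Psi$ of a ball of radius $\varrho$ lies within $d^{-100}$ of a subspace of dimension $D_\varrho$. Here $D_{\sqrt d}\le e^{Cd}$ and $D_{2\log d}\le e^{\log^4d}$.

(b) There is a $C$-Lipschitz map $\theta:\mathbb R^d\to\mathcal H$ with $\langle\Psi(x),\theta(y)\rangle=K(x,y)$ and $\|\theta(y)-\Psi(y)\|\le d^{-1/10}$. If $Y$ has at most $n$ points in each ball of radius $\sqrt d$, then $\sum_{y\in Y}\langle f,\theta(y)\rangle^2\le C^dn\|f\|^2$.

*Proof.* (a) Round $|y|$ down to a multiple of $d^{-101}$ and truncate at degree $k=\lceil10\varrho^2\rceil$. The squared truncation error is at most $\mathbb P(t>2)+2^{-k}e^{2\varrho^2}$. So $D_\varrho=d^{102}\binom{d+k}k$ works.

(b) The functions $\chi_x=e^{i\sqrt t\langle g,x\rangle}\in L^2(t,g)$ also have Gram kernel $\tilde K$. Put $\eta=1-\delta(|g|^2-d)/(2t)$. We have
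$$\mathbb E(|g|^2-d)e^{i\langle g,z\rangle}=-|z|^2e^{-|z|^2/2},\qquad\mathbb E(|g|^2-d)^2e^{i\langle g,z\rangle}=(2d-4|z|^2+|z|^4)e^{-|z|^2/2}.$$
Hence $\langle\chi_x,\eta\chi_y\rangle=K(x,y)$, $\|\eta-1\|_2\le\delta\sqrt d$, and $|\langle\eta\chi_y,\eta\chi_{y'}\rangle|\le Ce^{-|y-y'|^2/4}$. Also
$$\|\eta\chi_y-\eta\chi_{y'}\|^2\le\mathbb E\,\eta^2t\langle g,y-y'\rangle^2\le C|y-y'|^2 .$$
Let $\theta(y)$ be the projection of $\eta\chi_y$ on the closed real span of the $\chi_x$, transported to $\mathcal H$. The last claim is Schur's test, since $\sum_{l\ge0}(2l+3)^de^{-l^2d/4}\le C^d$. ∎

## 3. From spheres to covering numbers

**Lemma 5.** There is an absolute constant $C_1$ with the following property. Let $1\le h\le\log d$, let $\mathcal B$ be a ball of radius $\varrho\le d^{0.31}$, and let $\varphi$ be $4$-Lipschitz. Suppose that for each $z\in\mathcal B$ and $R\in[h^2,\varrho]$ there is a seminorm with $\mathbb E\|g\|_*\le\sqrt d$ such that
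$$\varphi(z+Ru)\le A/h\quad\text{whenever }|u|=1\text{ and }\|u\|_*^2\le C_1(\log d)/h .$$
Then $\{\varphi>(A+1)/h\}\cap\mathcal B$ can be covered by $e^{Chd}$ unit balls.

*Proof.* Let $Y\neq\emptyset$ be a maximal $1$-separated subset of this set, and let $\beta=hd/\log d$. Maximize
$$\mathcal Z(z,R)=R^{-\beta}\sum_{y\in Y}e^{-\beta|y-z|^2/(2R^2)}$$
over $z\in\mathbb R^d$ and $R\ge h^2$. Taking the centre of $\mathcal B$ and $R=d$ shows that the maximum is at least $|Y|e^{-2hd}$.

At a maximizer, draw $y\in Y$ with probability proportional to its summand, and put $\zeta=|y-z|^2/R^2$. The first two derivatives of $\log\mathcal Z$ in $\log R$ are
$$\beta(\mathbb E\zeta-1)\qquad\text{and}\qquad\beta^2\operatorname{Var}\zeta-2\beta\,\mathbb E\zeta .$$

If $R=h^2$, then $\mathbb E\zeta\le1$, so $\mathbb P(\zeta\le2)\ge\frac12$. Therefore $\mathcal Z\le2(5h^2)^d$, and $|Y|\le e^{Chd}$ as required.

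Suppose $R>h^2$. Then $\mathbb E\zeta=1$ and $\operatorname{Var}\zeta\le2/\beta$. Also $z=\mathbb Ey\in\mathcal B$, and hence $R\le\varrho$. Maximality in $z$ says exactly that $\xi=\sqrt\beta(y-z)/R$ satisfies $\mathbb Ee^{\langle\xi,a\rangle}\le e^{|a|^2/2}$ for all $a$. Thus $\mathbb E\|\xi\|_*\le C\sqrt d$.

By Markov's and Chebyshev's inequalities, some $y\in Y$ has $\|\xi\|_*\le2C\sqrt d$ and $|\zeta-1|\le3/\sqrt\beta$. Its direction $u=(y-z)/|y-z|$ satisfies $\|u\|_*^2\le C_1d/\beta$ and $|y-z-Ru|\le3R/\sqrt\beta\le d^{-1/10}$. So $\varphi(y)\le(A+1)/h$, a contradiction. ∎

## 4. A no-amplification lemma

The first lemma is an asymmetric matrix Khintchine inequality. Its proof uses the pairing method of Haagerup–Thorbjørnsen [HT] and Buchholz [B].

**Lemma 6.** Let $H_1,\dots,H_d$ be matrices with $D$ columns such that $\|\sum H_jH_j^*\|\le a$ and $\|\sum H_j^*H_j\|\le b<a$. For every integer $p\ge1$,
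$$\mathbb E\|H_g\|^{2p}\le D\Big(\frac{2pa}{\log(a/b)}\Big)^p .$$

*Proof.* By Jensen's inequality we may replace $g$ by a standard complex Gaussian, at the cost of a factor $2^p$. Wick's formula writes $\mathbb E(H_g^*H_g)^p$ as a sum over permutations $\pi$ of $[p]$, in which the $i$-th factor $H^*$ shares its summation index with the $\pi(i)$-th factor $H$.

Give each pair an auxiliary tensor factor $\mathbb C^d$ that carries its index. The term becomes a product of operators, in which the right member of each pair acts as a column and the left member as a row. A pair thus contributes at most $b$ to the norm if $H^*$ is on the left, and at most $a$ otherwise. So the term has norm at most $a^{p-l}b^l$, where $l=\#\{i:\pi(i)\ge i\}\ge1$.

The number of permutations with a given $l$ is the Eulerian number counting permutations with $l$ ascending runs, which is at most $l^p$. Finally, $\sum_{l\le p}l^p(b/a)^l\le(p/\log(a/b))^p$ and $\|H_g\|^{2p}\le\operatorname{tr}(H_g^*H_g)^p$. ∎

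Put $M=d^{4/5}$, $q_m=(t+m/M)^{-1/2}$ and $T_j=a_jq_m$. Then
$$\sum T_j^*T_j\preceq M,\qquad\sum T_jT_j^*\preceq d+M\le2d .$$
On vectors of degree at most $k$, we have $\|a_uf\|^2\le k\|f\|^2$ for unit $u$. The next lemma says that, for generic $u$, almost the same bound holds for $T_u$ on *any* subspace of the same dimension.

**Lemma 7.** Let $T'_1,\dots,T'_d$ be symmetric $N\times N$ matrices with $\sum T_j'^2\preceq M$. For $k\ge1$ let $W_k\subset\mathcal H$ and $W_k'\subset\mathbb R^N$ have dimension at most $\binom{d+k}k$. There is a seminorm with $\mathbb E\|g\|_*\le\sqrt d$ such that the following holds. If $h\ge1$, $|u|=1$ and $\|u\|_*^2\le c\,d^{1/(100h)}$, then for all $k$, $f\in W_k$ and $f'\in W'_k$,
$$\|T_uf\|^2\le\big((1+\tfrac1h)k+2\big)\|f\|^2,\qquad|T'_uf'|^2\le kd^{-1/100}|f'|^2 .$$

*Proof.* Both bounds are trivial for $k>d$, since $\|T_u\|^2,\|T'_u\|^2\le M$. Fix $k\le d$. Put $\kappa=2d/M$ and $D=\binom{d+k}k\le(2d)^k/k!$. Let $\omega_0$ be the projection on $W_k$, and let $\omega_l=M^{-1}\sum_jT_j\omega_{l-1}T_j^*$.

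*Step 1: $\|\omega_n\|\le4^n\kappa^k$ for $n\le M$.* For a word $\alpha\in[d]^n$, let $T_\alpha$ and $a_\alpha$ be the corresponding products. For a unit vector $f$,
$$M^n\langle f,\omega_nf\rangle=\sum_\alpha\|\omega_0T_\alpha^*f\|^2\le\|\Gamma\|_{(D)} .$$
Here $\Gamma$ is the Gram matrix of the vectors $T_\alpha^*f$, and $\|\cdot\|_{(D)}$ is the sum of the $D$ largest singular values.

The matrix $\Gamma$ is additive over values of $t$ and over degrees, and $\|\cdot\|_{(D)}$ is a norm. So we may fix $t$ and take $f$ of a single degree $m$. Then $\Gamma$ is a multiple, at most $q_m^{2n}$, of the Gram matrix of the $a_\alpha^*f$. By the commutation relations, that Gram matrix equals
$$\sum_{s=0}^n\binom ns^2s!\;\mathrm{Sym}_n(\mathrm{Sym}_s\otimes\Gamma_{n-s})\,\mathrm{Sym}_n .$$
Here $\mathrm{Sym}_s$ is the projection on symmetric $s$-tensors, of rank $d_s\le(2d)^s/s!$. The matrix $\Gamma_r$ is the Gram matrix of $(a_\alpha f)_{\alpha\in[d]^r}$, and has trace at most $m^r$. Hence
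$$\|\mathrm{Sym}_s\otimes\Gamma_{n-s}\|_{(D)}\le\min(D,d_s)\,m^{n-s}.$$
Using $d_s$ for $s\le k$ and $D$ for $s>k$ gives $s!\min(D,d_s)\le M^s\kappa^k$. Also $q_m^{2n}m^{n-s}\le M^{n-s}$ and $\sum_s\binom ns^2\le4^n$. This proves the claim.

*Step 2: the seminorm.* Consider the maps $\omega_l^{-z/2}T_j\omega_{l-1}^{z/2}$ from the range of $\omega_{l-1}$ to the range of $\omega_l$. Their squared row and column norms are at most $(2d,M)$ when $\operatorname{Re}z=0$, and at most $(M,dM)$ when $\operatorname{Re}z=1$. By the three-lines theorem, the maps
$$H_j^{k,l}=\omega_l^{-1/20}\,T_j\,\omega_{l-1}^{1/20}$$
satisfy the hypothesis of Lemma 6 with $a=2d\kappa^{-1/10}\ge d^{0.98}$ and $b=d^{0.9}$. So do the direct sums
$$H_j^k=T'_j|_{W_k'}\oplus\bigoplus_{l=1}^{2k}H_j^{k,l},$$
whose domain has dimension at most $d^{5k}$.

Lemma 6 with $p=\lceil k\log d\rceil$ gives $\mathbb P(\|H_g^k\|^2>Cska)\le s^{-k}$ for $s\ge2$. Summing over $k$, the quantity
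$$\Lambda(u)=\max_{1\le k\le d}\kappa^{1/10}\|H_u^k\|^2/k$$
satisfies $\mathbb E\sqrt{\Lambda(g)}\le C\sqrt d$. Set $\|u\|_*=\sqrt{\Lambda(u)}/C$. For small $c$, the hypothesis on $u$ gives $4e\Lambda(u)\le d^{1/(100h)}$. Since $\kappa^{1/10}\ge d^{1/50}$, the bound on $T'_u$ follows.

*Step 3: the bound on $T_u$.* Let $n=\lceil(1+1/h)k\rceil\le2k$. We may assume $n\le M$, since $\|T_u\|^2\le M$. For a unit vector $f\in W_k$ we have $T_u^nf=\omega_n^{1/20}H_u^{k,n}\cdots H_u^{k,1}f$. As $n-k\ge n/(2h)$, Step 1 gives
$$\|T_u^nf\|^2\le(4\Lambda(u)k)^n\kappa^{-(n-k)/10}\le(k/e)^n\le n!\,.$$

Both $T_u^*T_u$ and $T_u^{*n}T_u^n$ are functions of the commuting operators $t$, $m$ and $\ell=a_u^*a_u$. The first equals $x=\ell q_m^2$. Where $x\ge n$, the second equals
$$\prod_{i=0}^{n-1}(\ell-i)q_{m-i}^2\ge\prod_{i=0}^{n-1}(x-i)\ge n!\,(x-n).$$
So $T_u^*T_u\preceq n+T_u^{*n}T_u^n/n!$, and $\|T_uf\|^2\le n+1$. ∎

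## 5. Two thin functions

**Proposition 8 (spectral bands).** Let $\Sigma=\sum_x\mu_x\Psi(x)\Psi(x)^*$ be any finite sum with $\mu_x\ge0$, and let $\lambda=d^{1/200}$. Then
$$\varphi(y)=\big\langle\Psi(y),\big[(I+\Sigma/\lambda)^{-1}-(I+\Sigma)^{-1}\big]\Psi(y)\big\rangle$$
is thin.

*Proof.* Let $Ve_x=\sqrt{\mu_x}\,\Psi(x)$. For $\psi\in\mathcal H$ put $r=(I+\Sigma)^{-1}\psi$ and $w=V^*r$. Then $r=\psi-Vw$ and $\|r\|^2+|w|^2=\langle r,\psi\rangle\le\|\psi\|^2$. We also use
$$\langle\psi,(I+\Sigma/\lambda)^{-1}\psi\rangle=\min_{w'}\big(\lambda|w'|^2+\|\psi-Vw'\|^2\big).\tag{2}$$
Fix $1\le h\le c_0\log d$.

*Step 1: locality.* Let $\psi$ be a finite combination of vectors $\Psi(y)$ with $|y|=R$, and expand $r=\psi-Vw$ as $\sum_z\alpha_z\Psi(z)$. By (1), the kernel $(\delta^{-1}+\frac12|z-z'|^2)\tilde K(z,z')$ is positive definite. Therefore
$$0\le\delta^{-1}\|r\|^2+\Big\langle r,\sum_z\alpha_z|z|^2\Psi(z)\Big\rangle-\sum_j\|A_jr\|^2 .$$
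The middle term equals $R^2\langle r,\psi\rangle-\sum_x|x|^2w_x^2$. Hence
$$\sum_j\|A_jr\|^2+\sum_x|x|^2w_x^2\le(\delta^{-1}+R^2)\|\psi\|^2.\tag{3}$$

*Step 2: reduction to balls of radius $d^{0.31}$.* Let $w(y)$ correspond to $\psi=\Psi(y)$. By (2), $\varphi(y)\le\lambda|w(y)|^2$. So $\varphi(y)>1/h$ implies $|w(y)|^2\ge d^{-0.006}$. Let $P_y$ be the projection on the coordinates $x$ with $|x-y|<d^{0.31}/2$. By (3), with origin $y$ and $R=0$, we have $|w(y)-P_yw(y)|^2\le4d^{-0.02}$.

Take a maximal $d^{0.31}$-separated set of such $y$ in a ball of radius $\sqrt d$. By Lemma 4(a), the vectors $w(y)$ lie within $d^{-100}$ of a subspace $W$ of dimension at most $e^{Cd}$. Thus $\operatorname{tr}(P_yP_W)\ge1/d$. The projections $P_y$ are mutually orthogonal, so there are at most $de^{Cd}$ of them. It remains to check the hypothesis of Lemma 5 with $\varrho=d^{0.31}$.

*Step 3: one sphere.* Move its centre to the origin, and let $h^2\le R\le d^{0.31}$. On the span of $\{\Psi(y):|y|=R\}$ define
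$$J\psi=\Big(1+\frac m{tM}\Big)^{1/2}r,\qquad(J'\psi)_x=\Big(1+\frac{|x|^2}M\Big)^{1/2}w_x .$$
By (3), $\|J\psi\|^2\le\|r\|^2+2d^{-0.18}\|\psi\|^2$, and both maps extend to $\mathcal H$ with norm at most $2$. Apply Lemma 7 with
$$W_k=JU_k(R),\qquad W'_k=J'U_k(R),\qquad T'_j=\operatorname{diag}\big(x_j(1+|x|^2/M)^{-1/2}\big).$$
If $c_0$ is small, its conclusion holds for every unit $u$ with $\|u\|_*^2\le C_1(\log d)/h$. Fix such a $u$ and take $\psi=\Psi(Ru)$.

The degree $Z$ of $\psi$ has mean at most $(1+1/h)R^2$ and variance at most $3R^2$. Put $k_i=2^i\lceil(1+2/h)R^2\rceil$. Write $\psi=\sum_{i\ge0}\psi_i$, where $\psi_0$ collects the degrees up to $k_0$, and $\psi_i$ those in $(k_{i-1},k_i]$. Chebyshev's inequality and $R\ge h^2$ give $\|\psi_i\|\le C2^{-i}/h$ for $i\ge1$. Therefore
$$\|A_ur\|=\|T_uJ\psi\|\le R\Big(1+\frac Ch\Big)\|J\psi_0\|+C\sum_{i\ge1}\sqrt{k_i}\,\|\psi_i\|\le R\Big(\|r\|+\frac Ch\Big).$$
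In the same way, $|T'_uJ'\psi|\le CRd^{-1/200}$.

Now put $w'_x=w_x\langle x,u\rangle/R$, so that $w'=T_u'J'\psi/R$. Since $A_u\psi=R\psi$, we have $\psi-Vw'=A_ur/R$. By (2),
$$\varphi(Ru)\le C\lambda d^{-1/100}+(\|r\|+C/h)^2-\|r\|^2\le C'/h .$$
Lemma 5 completes the proof. ∎

**Proposition 9 (sparse systems).** Let $(j_x)$ be a finite family in $\mathcal H$ with $\Xi=\sum j_xj_x^*\preceq d^{20}$. Suppose that
$$\sum_x\min\big(\langle j_x,\Psi(y)\rangle^2,\,d^{-8}\big)\le2/d\quad\text{for all }y .$$
Then $\varphi(y)=\langle\Psi(y),\Xi(I+\Xi)^{-1}\Psi(y)\rangle$ is thin.

*Proof.* We use the following fact twice.

(∗) Suppose $f,\psi_1,\dots,\psi_n$ have norm at most $1$, $|\langle f,\psi_i\rangle|\ge\eta$ for all $i$, and $|\langle\psi_i,\psi_l\rangle|\le\eta^2/2$ for $i\ne l$. Then $n\le2/\eta^2$.

Indeed, for suitable signs, $n^2\eta^2\le\|\sum\pm\psi_i\|^2\le n+n^2\eta^2/2$.

Call $x$ *large at $y$* if $|\langle j_x,\Psi(y)\rangle|>d^{-4}$. At most $2d^7$ indices are large at any $y$. Put $f_x=(I+\Xi)^{-1}j_x$, so that $\sum f_xf_x^*\preceq I/4$. Let $F(y)$ be the part of
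$$\Xi(I+\Xi)^{-1}\Psi(y)=\sum_x\langle j_x,\Psi(y)\rangle f_x$$
that comes from the large indices. The other part has norm at most $d^{-1/2}$. Hence $\|F(y)\|\le2$ and
$$\varphi(y)\le|\langle F(y),\Psi(y)\rangle|+d^{-1/2}.\tag{4}$$

If $x$ is large somewhere in a ball of radius $\varrho$, the projection of $j_x$ on the subspace of Lemma 4(a) has norm at least $d^{-4}/2$. So there are at most $4d^{28}D_\varrho$ such indices. By (∗), the set where a given $x$ is large is covered by $d^{O(1)}$ balls of radius $\log d$. Thus, inside a ball of radius $\sqrt d$, the set $\{\varphi>d^{-1/2}\}$ is covered by $e^{Cd}$ balls of radius $\log d$.

We apply Lemma 5 to each of them. Let $\mathcal A$ be the set of indices that are large somewhere in the doubled ball, so $|\mathcal A|\le e^{\log^5d}$. Given $z$ and $R$, move $z$ to the origin, and let $\psi(u)$ be the part of $\Psi(Ru)$ of degree at least $1000$. Then
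$$\|\Psi(Ru)-\psi(u)\|\le C/R,\qquad|\langle\psi(u),\psi(u')\rangle|\le|\langle u,u'\rangle|^{1000}.$$

For each $x\in\mathcal A$, take a maximal set of unit vectors $u'$ with $|\langle f_x,\psi(u')\rangle|\ge d^{-20}$ and with mutual inner products at most $d^{-1/20}$ in absolute value. By (∗) it has at most $2d^{40}$ elements. Let $\|u\|_*=d^{1/4}\max|\langle u,u'\rangle|$, the maximum over all vectors so chosen. Then $\mathbb E\|g\|_*\le\sqrt d$.

If $\|u\|_*^2\le C_1\log d$, maximality forces $|\langle f_x,\psi(u)\rangle|<d^{-20}$ for all $x\in\mathcal A$. So $|\langle F(Ru),\psi(u)\rangle|\le2d^{-3}$. Now (4) gives $\varphi(Ru)\le C/R+2d^{-1/2}\le C'/h$. ∎

## 6. Ordering the points

**Proposition 10.** Let $X$ be finite, nonempty and $1/d$-separated. Let $n_0$ be the largest size of a $2d$-separated subset of $X$. There are an ordering $x_1,\dots,x_N$ of $X$, a strictly lower triangular matrix $L$ with columns of norm at most $d^{-5}$, and an operator $4d^{-2}I\preceq S\preceq CI$ such that:

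1. the function $y\mapsto\langle\Psi(y),S\Psi(y)\rangle$ is thin;
2. the residuals $r_i=\Psi(x_i)-\sum_lL_{li}\Psi(x_l)$ satisfy $r_ir_i^*\preceq S$;
3. the numbers $\zeta_i=1-\sum_lL_{li}$ satisfy $|\zeta_i|\le3\sqrt{dn_0}$.

*Proof.* Put $v_x=\Psi(x)$, $T=d^5$ and $P=d^{30}$. For $Z\subset X$ write $\Sigma(Z)=\sum_{x\in Z}v_xv_x^*$.

**Step 1: a deterministic schedule.** Each point $x$ receives integer times $\tau_{-1}=-1$, $\tau_0=0$ and $\tau_1=1<\tau_2<\cdots$. These define integer intervals $I_n(x)=[\tau_n,\tau_{n+1})$. For $s\in I_n(x)$ with $n\ge0$, put $\mu_x(s)=P^{-n}$. Let
$$\Sigma_s=\sum_x\mu_x(s)v_xv_x^*,\qquad B_s=(I+d^{-10}\Sigma_s)^{-1},\qquad B_{-1}=0 .$$
For $n\ge1$, the last element of $I_n(x)$ is the first $s\ge\tau_n$ with
$$\langle v_x,(B_s-B_{\tau_{n-2}})v_x\rangle\le(s+1-\tau_n)/T .$$
This defines everything by induction on $s$, for all points simultaneously. The operators $B_s$ increase with $s$, so
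$$\langle v_x,(B_s-B_{\tau_{n-2}})v_x\rangle\le|I_n(x)|/T\qquad(s\in I_n(x)).\tag{5}$$
By minimality, $|I_n(x)|-1\le T\langle v_x,(B_{\tau_{n+1}}-B_{\tau_{n-2}})v_x\rangle$. This telescopes to $\tau_{n+1}\le1+n+3T$. In particular, $\tau_{T+1}\le5T$.

**Step 2: random levels.** Choose independent integers $n(x)\ge1$ with $\mathbb P(n(x)>n)=P^{-n}$. For $-1\le s'<s\le5T$ define
$$X_s=\{x:\tau_{n(x)}(x)>s\},\qquad Z_{s',s}=\{x:\tau_{n(x)-2}(x)=s',\ s\in I_{n(x)}(x)\}.$$
Call these the *listed sets*. They satisfy
$$\mathbb E\Sigma(X_s)=\Sigma_s,\qquad\mathbb E\Sigma(Z_{s',s})\preceq P\Sigma_s,\qquad\mathbb E\Sigma(Z_{s',s})\preceq\Sigma_{s'}/P\quad(s'\ge0).\tag{6}$$

Put $D_s=(I+P^2\Sigma_s)^{-1}$ and $J_{s',s}=(I-D_s)B_{s'}+D_sB_s$. If $n(x)\le T$, let $j_x$ be the average of $J_{s',s}v_x$ over $s\in I_{n(x)}(x)$, where $s'=\tau_{n(x)-2}(x)$. Otherwise let $j_x=0$. Then $\|j_x\|\le2$ and
$$\Xi:=\sum_xj_xj_x^*\preceq\sum_{s',s}J_{s',s}\,\Sigma(Z_{s',s})\,J_{s',s}^* .\tag{7}$$
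We have $B_{s'}\Sigma_{s'}B_{s'}\preceq d^{10}$ and $D_s\Sigma_sD_s\preceq P^{-2}$. By (6), the right side of (7) has expectation at most $CT^2d^{10}/P=Cd^{-10}$.

Next we partition $X$ into cells. For $i=0,\dots,d$, consider the cubic grid of side $2d(d+1)$ shifted by $2di(1,\dots,1)$. Each coordinate of a point is at distance less than $d$ from the walls of at most one grid. So each $x$ is at distance at least $d$ from all walls of some grid $i$. Give $x$ such a colour $i$, and assign it to its cube in that grid.

Each cell has at most $d^{Cd}$ points, and cells of one colour are at least $2d$ apart. The number $k$ of nonempty cells is therefore at most $(d+1)n_0$. Put $\hat v_x=(v_x,k^{-1/2})\in\mathcal H\oplus\mathbb R$. Define $\hat\Sigma(Z)$, $\hat\Sigma_s$ and $\hat B_s$ from these vectors, with the same weights $\mu_x(s)$.

**Step 3: a good outcome.** We claim that the levels can be chosen so that:

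* (A) $n(x)\le T$ for all $x$;
* (B) $\frac12\mathbb E\hat\Sigma(Z)-d^8\preceq\hat\Sigma(Z)\preceq\frac32\mathbb E\hat\Sigma(Z)+d^8$ for every listed set $Z$;
* (C) $\sum_x\min(\langle j_x,\Psi(y)\rangle^2,d^{-8})\le1/d$ for all $y$.

We reduce each property to local events that fail with probability at most $e^{-d^5}$. For (A) this is immediate.

For (B), put $\check v_x=(v_x,e_{\mathrm{cell}(x)})\in\mathcal H\oplus\mathbb R^k$, and define $\check\Sigma$ accordingly. Let $\Delta_x=\pm(1_{x\in Z}-p_x)-p_x/2$, where $p_x=\mathbb P(x\in Z)$. Fix a cell $\mathcal C$, and apply matrix Bernstein after conjugating by $(\mathbb E\check\Sigma(Z\cap\mathcal C)+d^6)^{-1/2}$. Except with probability $2|\mathcal C|e^{-d^6/20}$, for both signs,
$$\sum_{x\in\mathcal C}\Delta_x\check v_x\check v_x^*\preceq d^6 .$$

Suppose this holds in all cells. Let $G$ be the Gram matrix of the $\check v_x$ of one colour, and let $G_0$ be its block-diagonal part with respect to the cells. Then $G_0^{1/2}\Delta G_0^{1/2}\preceq d^6$. Schur's test gives $\|G\|\le d^{Cd}$ and $\|G-G_0\|\le d^{Cd}e^{-d^2}$. Since $\|G^{1/2}-G_0^{1/2}\|\le\|G-G_0\|^{1/2}$, we get $G^{1/2}\Delta G^{1/2}\preceq d^6+1$.

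Summing over colours gives $\sum_x\Delta_x\check v_x\check v_x^*\preceq d^8$. A contraction maps each $\check v_x$ to $\hat v_x$, so (B) follows. So does its analogue for $\Sigma$, which together with (7) gives $\Xi\preceq Cd^{18}$.

For (C), note that it holds for every outcome outside some large ball. Let $Y$ be a maximal $d^{-20}$-separated subset of that ball. Given $\Xi\preceq Cd^{18}$, the square root of the sum in (C) is $d^{10}$-Lipschitz. So it suffices to bound the sum by $1/(2d)$ on $Y$.

We first discard distant terms. For matrices indexed by $X\sqcup Y$, put $\nu(H)=\|H\|+\sum_i\|[\mathsf x_i,H]\|$, where $\mathsf x_i$ multiplies by the $i$-th coordinate. This norm is submultiplicative, and $\nu((I+H)^{-1})\le1+\nu(H)$ for $H\succeq0$.

Let $V$ have columns $\Psi(z)$, $z\in X\sqcup Y$, and now let $G=V^*V$. Schur's test gives $\nu(G)\le d^{Cd}$. For diagonal $F$,
$$(I+VF^2V^*)^{-1}V=V\big(I-F(I+FGF)^{-1}FG\big).$$
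It follows that $\nu(V^*J_{s',s}V)\le d^{Cd}$. Hence $\sum_x|x-y|^2\langle j_x,\Psi(y)\rangle^2\le d^{Cd}$ for all $y\in Y$ and all outcomes. The terms with $|x-y|>e^{d^3}$ thus contribute at most $1/(4d)$.

The other terms are independent, lie in $[0,d^{-8}]$, and have total mean at most $Cd^{-10}$. By Chernoff's bound, their sum exceeds $1/(4d)$ with probability at most $e^{-d^5}$.

Each of our bad events depends only on the levels in a ball of radius $e^{d^3}$. Each therefore shares variables with at most $e^{2d^4}$ others. The local lemma proves the claim. Fix a good outcome.

**Step 4: compensation.** Order the points by increasing $\tau_{n(x)}(x)$. Fix $x$, and put $I(x)=I_{n(x)}(x)$ and $s'=\tau_{n(x)-2}(x)$. For $s\in I(x)$, all points of $X_s$ come after $x$.

Let $f=(I-\hat B_s)\hat v_x$. By (B),
$$\min_w\Big(|w|^2+\frac{\|f-\sum_{x'\in X_s}w_{x'}\hat v_{x'}\|^2}{2d^8}\Big)=\langle f,(2d^8+\hat\Sigma(X_s))^{-1}f\rangle\le2\langle f,(2d^8+\hat\Sigma_s)^{-1}f\rangle\le d^{-10}.$$
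So the minimizer satisfies $|w|\le d^{-5}$ and
$$\hat v_x-\sum_{x'}w_{x'}\hat v_{x'}=\hat B_s\hat v_x+e,\qquad\|e\|\le\sqrt2/d .\tag{8}$$
Let the column of $L$ indexed by $x$ be the average of these minimizers over $s\in I(x)$. The last coordinate of (8) gives $|\zeta_x|\le2\sqrt k$, which proves assertion 3.

The operator $\hat B_s-(B_s\oplus1)$ has rank at most two. So the $\mathcal H$-component of $\hat B_s\hat v_x$ is $B_sv_x$ plus a vector of norm at most $2$ in a two-dimensional space that depends only on $s$. Let $W$ be the sum of these spaces; then $\dim W\le d^6$.

Put $f_s=(B_s-B_{s'})v_x$ and $\Pi_s=(I+\Sigma_s/P)^{-1}-D_s$. Then $0\preceq\Pi_s\preceq I$ and
$$B_sv_x=J_{s',s}v_x+\Pi_sf_s+\Sigma_s(P+\Sigma_s)^{-1}f_s .$$
Since $f_sf_s^*\preceq B_s$, the last term has norm at most $d^{-10}$. Averaging over $s$ gives
$$r_x=(j_x+z_x)+\frac1{|I(x)|}\sum_{s\in I(x)}\Pi_sf_s+e_x,$$
with $z_x\in W$, $\|z_x\|\le2$ and $\|e_x\|\le2/d$.

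Let $\Xi'=\Xi+P_W$. The first term $a=j_x+z_x$ satisfies $aa^*\preceq8\Xi'$ and $\|a\|\le4$. Since $x/(1+x)$ is operator monotone, $aa^*\preceq24\,\Xi'(I+\Xi')^{-1}$.

By (5), $\|f_s\|^2\le|I(x)|/T$. By Cauchy–Schwarz, the second term $b$ therefore satisfies $bb^*\preceq T^{-1}\sum_s\Pi_s$. So assertion 2 holds with
$$S=C\Big(\Xi'(I+\Xi')^{-1}+\frac1T\sum_{s=0}^{5T}\Pi_s+d^{-2}I\Big).$$

The first summand gives a thin function by Proposition 9, applied to the $j_x$ together with an orthonormal basis of $W$. Since $P^3=(d^{1/200})^{18000}$, each $\Pi_s$ is a telescoping sum of $18000$ operators of the kind in Proposition 8. This proves assertion 1. ∎

## 7. Balancing with feedback

Call a bounded open convex subset of a Euclidean space *admissible* if it supports a probability density $\rho$ with $\|\rho(\cdot+u)-\rho\|_1\le|u|$ for all $u$. We quote the following result, rephrased using their Lemma 3.1.

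**Section lemma** [GFL, Lemma 3.4]. Let $B\subset\mathbb R^n\times\mathbb R$ be bounded, open, convex and invariant under $(y,s)\mapsto(y,-s)$. Suppose $B$ supports a probability density $R$ with $\|R(\cdot+(u,0))-R\|_1\le|u|$ for all $u$, and with $\int|s|R\ge1$. Then $\{y:(y,1)\in B\}$ is nonempty and admissible.

The next lemma adapts the signing argument of [GFL] to adaptive shifts. The use of Fisher information follows Smirnov and Vershynin [SV]. I believe that shifted signing with linear feedback also appears in [O]; no result from there is used.

**Lemma 11.** Let $u_1,\dots,u_N$ and finitely many *rows* $\vartheta$ be vectors of norm at most $1$ in a real Hilbert space. Suppose thresholds $b_\vartheta\ge1$ satisfy
$$\sum_\vartheta\langle u_i,\vartheta\rangle^2e^{-b_\vartheta^2/2}\le1\quad\text{for every }i .$$
Let $L$ be strictly lower triangular, with columns of norm at most $1/400$. Then there is $\sigma\in\{\pm1\}^N$ such that $\xi=(I-L)^{-1}\sigma$ satisfies $|\langle\sum_i\xi_iu_i,\vartheta\rangle|\le200\,b_\vartheta$ for every row.

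*Proof.* Replace $u_i$ by $\hat u_i=(u_i,400Le_i)$, and add the rows $(0,e_l)$ with threshold $1$. Project everything on the span of the rows. Let $\mathcal K=\{f:|\langle f,\vartheta\rangle|<b_\vartheta+1\text{ for all }\vartheta\}$.

*An initial density.* On $\mathcal K$ take
$$\rho(f)\propto e^{-\|f\|^2/2}\prod_\vartheta e^{-V_\vartheta(\langle f,\vartheta\rangle)},\qquad e^{-V_\vartheta(s)}=\big(1-(|s|-b_\vartheta)_+^2\big)_+^2 .$$
Integration by parts gives
$$\mathcal I(u):=\int\frac{(\partial_u\rho)^2}\rho=\|u\|^2+\sum_\vartheta\langle u,\vartheta\rangle^2\,\mathbb E_\rho V''_\vartheta(\langle f,\vartheta\rangle).$$
By Prékopa's theorem, the density of $\langle f,\vartheta\rangle$ is a product of three factors: the $N(0,\|\vartheta\|^2)$ density, $e^{-V_\vartheta}$, and an even function that is nonincreasing in $|s|$. Also $V_\vartheta''e^{-V_\vartheta}\le8\cdot1_{|s|>b_\vartheta}$. Hence $\mathbb E_\rho V_\vartheta''\le12e^{-b_\vartheta^2/2}$, and $\mathcal I(\hat u_i)\le26$.

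Use $|u|=\sqrt{\mathcal I(u)}$ as the Euclidean norm. By Cauchy–Schwarz, $\mathcal K$ is admissible. The vectors $v_i=\hat u_i/100$ satisfy $|v_i|\le2/25$.

*One step.* Let $\mathcal K$ be any symmetric admissible set, with density $\rho$, and let $|v|\le2/25$. Let $\ell(y)$ be the length of the interval $\{s\in(-\frac52,\frac52):y+sv\in\mathcal K\}$. We claim that the symmetric set $\mathcal K'=\{\ell>2\}$ is admissible.

Let $R$ be the symmetric decreasing rearrangement in $s$ of $\frac15\rho(y+sv)1_{|s|<5/2}$. It is supported on the open convex set $\{|s|<\ell(y)/2\}$. Rearrangement contracts $L^1$ distances, so $R$ satisfies the translation bound of the section lemma.

For the same reason, $R$ is within $\frac54|v|$ in $L^1$ of $\frac15\rho(y)1_{|s|<5/2}$. Hence $\int|s|R\ge\frac54-\frac{25}8|v|\ge1$, and the section lemma proves the claim.

If $|\eta|\le\frac12$, every subinterval of $(-\frac52,\frac52)$ of length greater than $2$ contains $\eta+1$ or $\eta-1$. So for each $y\in\mathcal K'$, one of the points $y+(\eta\pm1)v$ lies in $\mathcal K$.

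*The signs.* Put $\mathcal K_N=\mathcal K$, and obtain $\mathcal K_{i-1}$ from $\mathcal K_i$ by this step with $v=v_i$. Start at $0\in\mathcal K_0$. At step $i$, the number $(L\xi)_i$ is already determined; let $\eta_i$ be its truncation to $[-\frac12,\frac12]$. Choose $\xi_i=\eta_i+\sigma_i$ so that $\sum_{l\le i}\xi_lv_l\in\mathcal K_i$.

The final sum lies in $\mathcal K$, which gives the bounds for all rows. The added rows give $\|L\xi\|_\infty\le\frac12$. So no truncation occurred, and $\xi=L\xi+\sigma$. ∎

## 8. Proofs of the main results

**Proof of Theorem 1.** *Preparation.* Remove from $X$, one after another, $\lceil1200\sqrt d\rceil$ maximal $d$-separated subsets, and hold them in reserve. Each has $\sum_xK(x,y)\le2$ for all $y$. So the reserve contributes $O(\sqrt d)$, whatever its signs.

Among the other points, repeatedly remove pairs at distance less than $1/d$. The two points of a pair will get opposite signs. Apply Proposition 10 to the remaining set $X'$. (If $X'$ is empty, take $S=4d^{-2}I$ and omit the $\zeta$-coordinate below.) By maximality, each reserved layer has at least $n_0$ points.

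For each pair $(x,x')$, append the residual $r=\Psi(x)-\Psi(x')$, with $\zeta=0$ and a zero row and column in $L$. It satisfies $rr^*\preceq4d^{-2}I\preceq S$. For $\xi=(I-L)^{-1}\sigma$, summing over the unreserved points gives
$$F(y):=\sum_x\sigma_xK(x,y)=\Big\langle\sum_i\xi_ir_i,\theta(y)\Big\rangle,\qquad\sum_x\sigma_x=\sum_i\xi_i\zeta_i .$$
We apply Lemma 11 to the vectors
$$u_i=2^{-1/2}\big(S^{-1/2}r_i,\ \zeta_i/(3\sqrt{dn_0})\big).$$
The first row is $(0,1)$, with threshold $1$.

*The other rows.* By Lemma 4(b), the function $\varphi(y)=\|S^{1/2}\theta(y)\|^2$ is thin and is at least $d^{-2}$. Choose an absolute constant $A$ such that $\varphi\le A^2$ and $S^{1/2}\theta$ is $A$-Lipschitz. Fix a ball outside which $\sum_xK(x,y)\le1$. Partition it into the finitely many sets
$$Y_n=\{A^24^{-n-1}<\varphi\le A^24^{-n}\},\qquad n\ge0 .$$

For $0\le l\le\lceil\log_2|X|\rceil$, let $Y_{n,l}$ be a maximal $2^{-n-l}$-separated subset of $Y_n$. For $l\ge1$, give each $y\in Y_{n,l}$ a parent $y^-\in Y_{n,l-1}$ within distance $2^{1-n-l}$. A parent has at most $5^d$ children. To each $y\in Y_{n,l}$ attach the row and threshold
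$$\vartheta_y=\Big(\frac{2^{n+l}}{2A}S^{1/2}\big(\theta(y)-\theta(y^-)\big),\,0\Big),\qquad b_y=C'2^{n+l/2}\sqrt d ,$$
omitting $\theta(y^-)$ when $l=0$. These rows have norm at most $1$.

By thinness, $Y_{n,l}$ has at most $\exp(C4^n2^ld)$ points in any ball of radius $\sqrt d$. Since $\|r_i\|\le C$, Lemma 4(b) gives
$$\sum_{y\in Y_{n,l}}\langle u_i,\vartheta_y\rangle^2e^{-b_y^2/2}\le\exp\big((C-C'^2/2)\,4^n2^ld\big).$$
For a large absolute $C'$, the sum over $n$ and $l$ is at most $\frac12$. The first row contributes at most $\frac12$. So Lemma 11 applies.

*Conclusion.* Summing along parents gives
$$|F(y)|\le C\sum_{l\ge0}2^{-n-l}\,2^{n+l/2}\sqrt d\le C\sqrt d$$
on all the nets. Since $F$ is $|X|$-Lipschitz, the same bound holds everywhere. The first row gives $|\sum_x\sigma_x|\le1200\sqrt{dn_0}$, which is at most the size of the reserve. Choose the reserved signs to bring the total into $\{-1,0,1\}$. ∎

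**Proof of Corollary 2.** Colour $n$ points by Theorem 1 and keep the larger class. This changes the kernel average by at most $(C\sqrt d+1)/n$. Repeat until at most $n_1$ points remain. The errors grow geometrically and total $O(\sqrt d/n_1)$. Together with the sampling bound $O(1/\varepsilon^2)$, this proves the upper bound.

The lower bound is that of [PT]; we recall the argument. Let $k=\min\{d,\lfloor(10\varepsilon)^{-2}\rfloor\}$. Take $\lfloor1/(10\varepsilon\sqrt k)\rfloor$ far-apart translates of $\{e_1,\dots,e_k\}$, with $n$ points in all. A subset of size at most $n/2$ misses half of some translate.

Let $\Delta_i$ be the differences of the weights on that translate, so that $\sum|\Delta_i|\ge k/(2n)$. Compare the two queries $\pm k^{-1/2}\sum_i\operatorname{sign}(\Delta_i)e_i$. Up to a term that vanishes as the translates move apart, one of them has error at least
$$\frac{\sum_i|\Delta_i|}{e\sqrt k}\ge\frac{5\varepsilon}e>\varepsilon .\qquad∎$$

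**Proof of Theorem 3.** Write $K_\pi=\sum p_jK_j$, where $K_j$ is the normalized mixture over $[4^j,4^{j+1})$. Discard a set of indices of total mass at most $1/|X|$, so that finitely many remain. Let $\Phi_j$ be a unit-norm feature map of $K_j$. After scaling space by $2^j$, the map $\Phi_j$ is $2$-Lipschitz and $K_j\le K$.

Apply Lemma 11 with $L=0$ to
$$u_x=2^{-1/2}\Big(1\oplus\bigoplus_j\sqrt{p_j}\,\Phi_j(x)\Big).$$
Use the first coordinate as a row, with threshold $1$. In block $j$, use the rows of the previous proof with $n=0$ and $A=2$. Here $\Phi_j$ replaces $S^{1/2}\theta$, the set $Y_0$ is the whole large ball, and the thresholds are $C'2^{l/2}\sqrt{d\log2d}$.

The squared inner products of $u_x$ with the rows of level $l$ in block $j$ sum to at most $p_j(2d)^{C2^ld}$. So the hypothesis of Lemma 11 holds for large $C'$. We obtain
$$\sqrt{p_j}\,\sup_y\Big|\sum_x\sigma_xK_j(x,y)\Big|\le C\sqrt{d\log2d}\quad\text{for every }j,$$
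and $|\sum\sigma_x|\le C$. Multiply by $\sqrt{p_j}$, sum over $j$, and flip $O(1)$ signs to balance the colouring. ∎
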